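\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cTb}{\overline{\mathcal{T}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{\vspace{-0.7cm}Long properly colored paths in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A classical theorem of Dirac states that a connected graph of minimum degree $d$ has a Hamilton cycle or a path of length $2d$. In 2014, Lo conjectured the following analogue for edge-colored graphs: if the graph is connected and every vertex meets at least $d$ different colors, then it has a properly colored Hamilton cycle or a properly colored path of length $\lfloor 3d/2\rfloor$. We prove this conjecture for all sufficiently large $d$, with no restriction on the number of vertices. The bound is best possible, and improves on the previous general bound of $6d/5-1$. The proof studies rotations of a longest path through an auxiliary digraph of compatible edges, similar to one in work of Krivelevich, Lee and Sudakov.
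\end{abstract}

\section{Introduction}

The \emph{length} of a path is its number of edges, and a \emph{Hamilton cycle} is a cycle containing all vertices of a graph. One of the starting points of extremal graph theory is the theorem of Dirac \cite{Dirac} that a connected graph of minimum degree $d\ge 2$ contains a Hamilton cycle or a path of length $2d$. His condition for Hamiltonicity, minimum degree at least half the number of vertices, is an immediate consequence.

\medskip

It is natural to ask what remains of such theorems when some pairs of edges may not be used consecutively. Krivelevich, Lee and Sudakov \cite{KLS} studied a general form of this question, in which the forbidden pairs make up an \emph{incompatibility system}, and found Hamilton cycles avoiding such a system in random graphs. The oldest and most studied case comes from edge-colorings, where two incident edges are incompatible if they have the same color. It goes back to Bollob\'as and Erd\H{o}s \cite{BE}; see \cite{AG, Lo16, BDGL} for later developments. The results in these papers assume that no color is too frequent at any vertex. Here we are concerned with a different hypothesis, which only asks for many colors at each vertex.

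\begin{defn}
Let $G$ be an edge-colored graph.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] A subgraph of $G$ is \emph{properly colored}, or simply \emph{proper}, if no two of its edges that share a vertex have the same color.
\item[(ii)] The \emph{color degree} of a vertex is the number of different colors on the edges containing it. The minimum color degree of $G$ is denoted by $\delta^c(G)$.
\end{itemize}
\end{defn}

Li and Wang \cite{LW} proved that a graph with $\delta^c(G)\ge d$ contains a proper path of length $2d$ or a proper cycle of length at least $2d/3$. Lo \cite{Lo14a} improved the second bound to $d+1$. He also showed that a connected such graph contains a proper Hamilton cycle or a proper path of length at least $6d/5-1$, and proposed the following sharp form of Dirac's theorem.

\begin{conj}[Lo \cite{Lo14a}]\label{conj}
Every connected edge-colored graph $G$ with $\delta^c(G)\ge d$ contains a proper Hamilton cycle or a proper path of length $\lfloor 3d/2\rfloor$.
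\end{conj}

Subsequent progress concerned dense graphs. For graphs on $n$ vertices, Lo \cite{Lo14b} proved that $\delta^c(G)\ge 2n/3$ forces a proper $2$-factor, and that $\delta^c(G)\ge(2/3+o(1))n$ forces a proper Hamilton cycle. Later he showed \cite{Lo19} that if $\delta^c(G)\ge(1/2+\eps)n$ and $n$ is large, then there is a proper cycle of length at least $\min\{n,\lfloor 3\delta^c(G)/2\rfloor\}$. This confirms the conjecture when $n$ is large and at most slightly less than $2d$. As far as we know, $6d/5-1$ has remained the best bound for general $n$.

\medskip

In this paper we settle the conjecture for all large $d$.

\begin{thm}\label{thm:main}
There exists $d_0$ such that the following holds for all $d\ge d_0$. Every connected edge-colored graph $G$ with $\delta^c(G)\ge d$ contains a proper Hamilton cycle or a proper path of length $\lfloor 3d/2\rfloor$.
\end{thm}

The following example, of a type used by Lo, shows that the bound cannot be increased. Take a clique on $x_1,\dots,x_d$ and an independent set $Y$ with $|Y|\ge d$. Join $x_i$ to all of $Y$ in color $i$, and give the edges of the clique distinct new colors. The minimum color degree is $d$. A proper subgraph has at most $d$ edges meeting $Y$. Hence there is no proper Hamilton cycle, and a proper path has at most $d+\lfloor d/2\rfloor+1$ vertices.

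\medskip

Our main tool is related to an idea from \cite{KLS}, which in turn builds on Alon and Gutin \cite{AG}. There one fixes a perfect matching, and forms a digraph on its edges whose arcs are the connecting edges compatible with the matching at both ends. Directed cycles in this digraph give compatible cycles in the graph. We build a similar digraph on the edges of a longest proper path, and use it to carry out P\'osa rotations \cite{Posa}. Each edge of the path is taken with both orientations, so that a connecting edge is never lost because of a clash of colors at the vertex it enters. As in \cite{KLS}, the final contradiction comes from finding more useful edges than the colors can forbid.

Several other ingredients have precedents. Rotations that split off a cycle were used by Lo \cite{Lo14b, Lo16} to find proper $2$-factors. Merging cycles along a closed walk of complete bipartite graphs is a variant of the shifted walk method of K\"uhn, Osthus and Treglown \cite{KOT}. Lemma \ref{lem:terminal} is in the spirit of the robust components of K\"uhn, Lo, Osthus and Staden \cite{KLOS}. The only outside result that we use is a theorem of Erd\H{o}s on dense hypergraphs.

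\medskip

In Section \ref{sec:main} we state four lemmas and deduce Theorem \ref{thm:main} from them. The first three are proved in Section \ref{sec:lemmas}. The fourth, which deals with graphs close to the example above, is proved in Section \ref{sec:extremal}.

\medskip

\noindent\textbf{Notation.} The color of an edge $e$ is $c(e)$. The \emph{last edge} at an end of a path is the edge of the path containing that end. A \emph{linear forest} is a disjoint union of paths. We fix a sufficiently small constant $\eps>0$, put $\eta=\sqrt{\eps}$, and take $d$ to be large in terms of $\eps$. The constants hidden in $O(\cdot)$ are absolute. A quantity is \emph{bounded} if it is at most a constant that may depend on $\eps$ but not on $d$ or $G$, and $\Omega(d^j)$ means at least $d^j$ times a positive constant of this kind.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

From now on we assume that $G$ is a counterexample to the theorem. Fix a longest proper path $P$, and let $V=V(P)$ and $p=|V|$. Thus
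\[ p\le 3d/2. \]
A \emph{spanning path} will mean a proper path with vertex set $V$. For each vertex $v$ of $G$, fix $d$ edges of distinct colors containing $v$. These are the \emph{out-edges} of $v$, and their other endpoints are its \emph{out-neighbors}. An edge is \emph{two-way} if it is an out-edge of both its endpoints. We record three simple facts.

\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(F1)] Suppose that an end of a proper path $T$ is joined to a disjoint proper cycle $C$ by an edge whose color differs from that of the last edge of $T$. Adding this edge and deleting a suitable edge of $C$ gives a proper path on $V(T)\cup V(C)$.
\item[(F2)] No proper cycle has $p$ or more vertices. Such a cycle would not be a Hamilton cycle, so connectivity and (F1) would give a path longer than $P$.
\item[(F3)] If $z$ is an end of a proper path with $p$ vertices, then at least $d-1$ out-edges of $z$ differ in color from the last edge at $z$, and all of these end on the path.
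\end{itemize}

Here is an outline of the argument. An end of $P$ can be moved by adding an edge from it to the path and deleting an edge where it lands. These moves are the arcs of a digraph $D$. A move may split off a cycle, but we show that cycles can be merged back as long as they meet a well-connected part $\cT$ of $D$. We then find such a part that can be reached from an end of $P$ and that few arcs leave. Since $p\le 3d/2$, a counting argument shows that either $P$ can be closed into a cycle, or $P$ looks like a longest path in the extremal example. In the second case an exact count finds one or two edges of $P$ that are used wastefully, and removing them leads to a contradiction.

\begin{defn}
A \emph{dart} of $P$ is a pair $s=(v,e)$ with $e\in E(P)$ and $v\in e$. We write $v(s)=v$ and $e(s)=e$, and denote the other dart on $e$ by $\bar s$.
\begin{itemize}
\setlength{\itemsep}{0pt}
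\item[(i)] The dart $s$ \emph{accepts} an edge $f$ of $G$ containing $v(s)$ if no edge of $P$ at $v(s)$, other than $e(s)$, has color $c(f)$.
\item[(ii)] The digraph $D$ has the darts as its vertices. It has an arc $s\to t$ if $v(s)v(\bar t)$ is an edge of $G$ accepted by both $s$ and $\bar t$. Loops are allowed.
\end{itemize}
\end{defn}

There are fewer than $3d$ darts, and $s\to t$ if and only if $\bar t\to\bar s$. Since $P$ is proper, \emph{every edge at a vertex of $V$ is accepted by some dart at that vertex}. Also, a dart accepts all but at most one of the out-edges of its vertex. For a set $\cT$ of darts, let $\cTb=\{\bar s:s\in\cT\}$.

\begin{defn}
A set $\cT$ of vertices of a digraph is \emph{$(\beta,k)$-linked} if for all $s,t\in\cT$ there is $1\le j\le k$ such that $\cT$ contains at least $\beta d^j$ directed walks of the form $s\,u_1\dots u_j\,t$. We call $\cT$ \emph{linked} if this holds with $1/\beta$ and $k$ bounded.
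\end{defn}

Each dart of a linked set $\cT$ has $\Omega(d)$ in-neighbors and $\Omega(d)$ out-neighbors in $\cT$. Given $\cT$, we say that an edge of $P$ is \emph{marked} if it carries a dart of $\cT$.

\begin{defn}
Let $F$ be a proper subgraph of $G$ with maximum degree at most two.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $F$ is \emph{$K$-close} if $|E(F)\triangle E(P)|\le K$, and \emph{close} if this holds for a bounded $K$.
\item[(ii)] An edge of $P$ is \emph{intact} in $F$ if it is the middle edge of a subpath of $P$ of length five that is contained in $F$. A dart is intact if its edge is.
\item[(iii)] A vertex of degree $i$ in $F$ has $2-i$ \emph{holes}. Given $\cT$, a \emph{signing} of $F$ assigns to some of the holes a sign and a set of $\Omega(d)$ edges of $G$ at the vertex of the hole, called its \emph{port}. Each edge in the port of a \emph{positive} hole must be accepted at its other endpoint by a dart of $\cTb$. For a \emph{negative} hole, it must be accepted by a dart of $\cT$. At each vertex, no color may appear in two ports, or in a port and on an edge of $F$. Holes without a sign are \emph{free}.
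\end{itemize}
\end{defn}

In a close graph, all but a bounded number of edges of $P$ are intact. We call an end of a path positive or negative if its hole can be given that sign. Our first lemma says that holes of opposite signs can be filled, and the resulting pieces joined together.

\begin{lem}\label{lem:complete}
Let $\cT$ be a $(\beta,k)$-linked set of darts, with $1/\beta$ and $k$ bounded. Let $F$ be a close graph with at most $m$ components, where $m$ is bounded. Consider a signing of $F$ with equally many positive and negative holes and at most two free holes. Call a component \emph{active} if it has a signed hole or an intact marked edge.

Then the union of the active components can be turned into a single proper path or cycle on the same vertex set, whose holes are the free holes of these components. This is done by deleting intact edges and adding new edges, at most $K_1(k,m)$ in total, where $K_1(k,m)$ depends only on $k$ and $m$.
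\end{lem}

Note that the last edge at a free end is not intact, and so is kept. The next lemma supplies the set $\cT$.

\begin{lem}\label{lem:closed}
There exist a linked set $\cT$ of darts, a number $\rho\le\eps$ with $1/\rho$ bounded, and a close spanning path $P'$ with a positive end, such that the following hold.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] Every $s\in\cT$ has at least $d/4$ out-neighbors in $\cT$, and $v(s)$ has at least $d-1$ out-neighbors in $V$.
\item[(ii)] At most $8\rho d^2$ arcs of $D$ leave $\cT$.
\item[(iii)] Every $A\subseteq\cT$ with $|A|\ge d/5$ sends at least $(\rho/\eps)\,d\,|\cT\setminus A|$ arcs to $\cT\setminus A$.
\end{itemize}
\end{lem}

The last two lemmas describe the structure that this forces, and rule it out.

\begin{lem}\label{lem:structure}
Let $\cT$ and $P'$ be as in Lemma \ref{lem:closed}. There are disjoint sets $X_0,Y_0$ of interior vertices of $P$ with the following properties.
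\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $|X_0|=d+O(\eta d)$, $|Y_0|=d/2+O(\eta d)$ and $|V\setminus(X_0\cup Y_0)|=O(\eta d)$.
\item[(ii)] Each $y\in Y_0$ has both darts in $\cT$, and at least $d/2$ of its out-edges are accepted at the other endpoint by a dart of $\cTb$.
\item[(iii)] Each $x\in X_0$ has no dart in $\cT$ and exactly one dart in $\cTb$. This dart accepts at least $d/3$ edges from $x$ to $Y_0$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:extremal}
Let $\cT$ and $P'$ be as in Lemma \ref{lem:closed}. Then there are no sets $X_0,Y_0$ with the properties listed in Lemma \ref{lem:structure}.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\eps$ small enough for Lemmas \ref{lem:structure} and \ref{lem:extremal}, and then $d_0$ large enough for all four lemmas. If $G$ is a counterexample with $d\ge d_0$, take $\cT$ and $P'$ from Lemma \ref{lem:closed}. Lemmas \ref{lem:structure} and \ref{lem:extremal} then contradict each other.
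\end{proof}

\section{Proof of lemmas}\label{sec:lemmas}

\subsection{Preliminaries}

We need the following theorem of Erd\H{o}s \cite{Erdos}.

\begin{thm}\label{thm:erdos}
For every integer $j\ge2$ and real $a>0$, the following holds for large $N$. If $S_1,\dots,S_j$ are sets of size at most $N$, then every subset of $S_1\times\dots\times S_j$ with at least $aN^j$ elements contains a product of $j$ two-element sets.
\end{thm}

A finite digraph always has a strong component that no arc leaves. The next lemma is a robust version of this fact. We write $e(A,B)$ for the number of arcs from $A$ to $B$.

\begin{lem}\label{lem:terminal}
For every $0<\eps<1/100$ there exist $\rho_0,\beta>0$ and $k$ such that the following holds for large $d$. Every nonempty digraph with at most $3d$ vertices and minimum out-degree at least $d/3$ has a nonempty $(\beta,k)$-linked set $\cT$ such that, for some $\rho_0\le\rho\le\eps$,
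\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] at most $\rho d^2$ arcs leave $\cT$, and at most $d/20$ of them start at any one vertex;
\item[(ii)] $e(A,\cT\setminus A)\ge(\rho/\eps)\,d\,|\cT\setminus A|$ for all $A\subseteq\cT$ with $|A|\ge d/5$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M=200/\eps$ and $g(x)=\frac{\eps}{121}e^{-Mx/d}$. Let $\cT_0$ be a minimal set of size at least $d/5$ that at most $g(|\cT_0|)d^2$ arcs leave. The whole vertex set is a candidate, so $\cT_0$ exists. Put $\sigma=g(|\cT_0|)$. By minimality, every $A\subseteq\cT_0$ with $|A|\ge d/5$ satisfies
\begin{equation}\label{eq:expand}
e(A,\cT_0\setminus A)\ge\big(g(|A|)-\sigma\big)d^2\ge M\sigma d\,|\cT_0\setminus A|.
\end{equation}
Let $B$ be the set of vertices of $\cT_0$ with more than $d/40$ out-neighbors outside $\cT_0$, so that $|B|\le40\sigma d\le d/40$. Put $\cT=\cT_0\setminus B$, $\rho=121\sigma$ and $\rho_0=\eps e^{-3M}$. At most $\sigma d^2+3d|B|\le\rho d^2$ arcs leave $\cT$, and (i) follows. Applying \eqref{eq:expand} to $A\cup B$ gives $e(A,\cT\setminus A)\ge(M-40)\sigma d|\cT\setminus A|$, which implies (ii).

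It remains to show that $\cT$ is linked. Let $\theta=\rho_0/\eps$, $k=\lceil30/\theta^2\rceil$ and $\zeta=\theta/(4k)$. Fix $s,t\in\cT$. Let $A_1$ be the set of out-neighbors of $s$ in $\cT$, so that $|A_1|>d/4$ by (i). Let $A_{i+1}$ be the set of vertices of $\cT$ with at least $\zeta d$ in-neighbors in $A_i$, and put $U_i=A_1\cup\dots\cup A_i$. For $i<k$, a vertex of $\cT\setminus U_{i+1}$ has at most $\theta d/4$ in-neighbors in $U_i$. Hence, with $W=\cT\setminus U_i$, (ii) gives
\[ \theta d|W|\le e(U_i,W)\le\theta d|W|/4+3d\,|U_{i+1}\setminus U_i|. \]
So $|U_{i+1}\setminus U_i|\ge\theta^2d/8$ as long as $|W|\ge\theta d/2$, and therefore $|\cT\setminus U_k|<\theta d/2$. By (ii), $t$ has at least $\theta d$ in-neighbors in $\cT$, and thus at least $\zeta d$ in some $A_j$ with $j\le k$. Going backwards from $t$, we find at least $(\zeta d)^j$ walks $s\,u_1\dots u_j\,t$ in $\cT$. We may take $\beta=\zeta^k$.
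\end{proof}

\subsection{Proof of Lemma \ref{lem:complete}}

We modify $F$ in three steps. The words close and intact always refer to the current graph. No added edge will be an edge of $P$, so all deleted edges are intact in the original graph as well.

\medskip

\noindent\textbf{Step 1: creating holes.} In each active component without a signed hole, choose an intact dart $s\in\cT$ and delete $e(s)$. The arcs from $s$ to $\cT$ provide a positive port at $v(s)$, and the arcs from $\cT$ to $s$ provide a negative port at $v(\bar s)$. Now every component of the active part has a signed hole, and the two signs are still equally frequent.

\medskip

\noindent\textbf{Step 2: filling the holes.} Pair each positive hole with a negative one, and treat the pairs in turn. Consider a positive hole at $v$ and a negative hole at $v'$. There are $\Omega(d)$ darts $t\in\cT$ such that $\bar t$ accepts an edge of the first port, and $\Omega(d)$ darts of $\cT$ that accept an edge of the second port. Since $\cT$ is linked, for some $j\le k+2$ there are $\Omega(d^j)$ walks $t_1\dots t_j$ in $\cT$ from a dart of the first kind to a dart of the second kind.

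Call such a walk \emph{spread} if each $e(t_i)$ lies on a subpath of $P$ that consists of intact edges, contains no $e(t_{i'})$ with $i'\ne i$, and has at least $\gamma d$ marked edges on each side of $e(t_i)$. Only boundedly many edges are not intact. So the number of walks that are not spread is at most $\gamma d^j$ times a bounded factor independent of $\gamma$. For a small enough constant $\gamma>0$, we can therefore choose a spread walk. Delete $e(t_1),\dots,e(t_j)$, and add the edges
\[ v\,v(\bar t_1),\quad v(t_1)v(\bar t_2),\quad\dots,\quad v(t_{j-1})v(\bar t_j),\quad v(t_j)\,v'. \]
This fills the two holes and creates no new ones. The graph stays proper, by the definition of acceptance and the color condition on ports.

When all pairs have been treated, every component of the active part contains an added edge, and hence an endpoint of some deleted edge $e(t_i)$. Since the walks were spread, it contains $\Omega(d)$ intact marked edges. At most one of these components is a path, and their number is bounded in terms of $k$ and $m$.

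\medskip

\noindent\textbf{Step 3: merging.} Suppose that $C$ and $C'$ are two of these components. As $\cT$ is linked, for some $j\le2k+2$ there are $\Omega(d^j)$ closed walks $s_1\dots s_js_1$ in $\cT$ that contain an intact dart of $C$ and an intact dart of $C'$. For a small constant $\gamma'>0$, we still have $\Omega(d^j)$ walks if we require all their darts to be intact and at pairwise distance more than $3\gamma'd$ along $P$.

Split the intact edges into boundedly many subpaths of $P$ of length at most $\gamma'd$. Classify the walks by recording, for each $i$, the subpath containing $e(s_i)$, the parity of the position of $e(s_i)$ on $P$, and whether $v(s_i)$ is its left or right endpoint. Some class has $\Omega(d^j)$ walks. Applying Theorem \ref{thm:erdos} to this class gives distinct darts $s_i,s_i'$ for each $i$, such that all four arcs from $\{s_i,s_i'\}$ to $\{s_{i+1},s_{i+1}'\}$ are present. Here indices are taken modulo $j$. The $2j$ edges $e(s_i),e(s_i')$ are pairwise disjoint.

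Delete these edges. For each $i$, add a perfect matching $M_i$ between $\{v(s_i),v(s_i')\}$ and $\{v(\bar s_{i+1}),v(\bar s_{i+1}')\}$. There are two choices for each $M_i$, and all choices give a proper graph with the same holes. Choose them so that the number of components is smallest. The two edges of $M_i$ then lie in the same component. Otherwise one of them would lie on a cycle, and switching to the other matching would merge their components. Moreover, $s_i$ and $s_i'$ point in the same direction, so the part of $P$ between $e(s_i)$ and $e(s_i')$ joins an edge of $M_{i-1}$ to an edge of $M_i$.

It follows that all new edges lie in one component. This component contains all vertices of $C$, of $C'$, and of any other component from which an edge was deleted. Thus the number of components has decreased, and each remaining one still has $\Omega(d)$ intact marked edges. We repeat until one component is left. The total number of changes in the three steps is bounded in terms of $k$ and $m$ alone. \qed

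\subsection{Proof of Lemma \ref{lem:closed}}

Let $\cA_K$ be the set of darts $t$ for which some $K$-close spanning path has $v(t)$ as an end, with last edge the edge of $P$ at $v(t)$ other than $e(t)$. We call such a path a \emph{witness} for $t$. We first show that rotations landing far from the end are always possible.

\begin{lem}\label{lem:far}
Let $K$ be bounded, and let $Q$ be a $K$-close spanning path with ends $z$ and $z'$. Then there are at least $0.49d$ darts $t\in\cA_{K+4}$ with the following properties. The vertices $v(\bar t)$ are distinct and lie among the $d$ vertices of $Q$ nearest to $z'$. Moreover, $zv(\bar t)$ is an edge accepted by $\bar t$, and its color differs from that of the last edge at $z$.
\end{lem}

\begin{proof}
By (F3) and $p-d\le d/2$, at least $d/2$ of the $d$ vertices nearest to $z'$ are joined to $z$ by an edge differing in color from the last edge at $z$. For all but boundedly many such vertices $w$, both edges of $Q$ at $w$ are intact. For such a $w$, choose a dart $\bar t$ at $w$ that accepts $zw$, add $zw$ and delete $e(t)$.

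If the result is a path, it is a witness for $t$. Otherwise it consists of a proper cycle, and a path $T$ from $v(t)$ to $z'$ with at most $d-1$ vertices. Applying (F3) to the end $z'$ of $Q$ gives an edge from $z'$ to the cycle to which (F1) applies. This yields a witness for $t$.
\end{proof}

Take $\rho_0,\beta,k$ from Lemma \ref{lem:terminal}, and put $K_2=K_1(k,2)+4$. The sets $\cA_K$ increase with $K$ and have size less than $3d$. Hence there is a bounded $K\ge4$ with
\[ |\cA_{K+K_2}\setminus\cA_K|\le\rho_0d. \]
Lemma \ref{lem:far} applied to $P$ shows that $\cA_K$ is nonempty. Applied to a witness for $s\in\cA_K$, it shows that $s$ has at least $0.49d-\rho_0d\ge d/3$ out-neighbors in $\cA_K$. Let $\cT$ and $\rho$ be given by Lemma \ref{lem:terminal} for the digraph $D[\cA_K]$. Properties (i) and (iii) of Lemma \ref{lem:closed} follow from that lemma and (F3).

Fix $s_0\in\cT$ and a $K$-close witness $P'$ for it, with ends $z=v(s_0)$ and $z'$. The arcs from $s_0$ to $\cT$ show that $z$ is positive. Of the darts that Lemma \ref{lem:far} gives for $P'$, at most $\rho_0d+d/20$ lie outside $\cT$. So the $d$ vertices of $P'$ nearest to $z'$ meet $\Omega(d)$ marked edges.

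We claim that if a dart $t$ is intact in $P'$ and has at least $\rho_0d$ in-neighbors in $\cT$, then $t\in\cA_{K+K_2}$. Let $F=P'-e(t)$. Make the hole at $z$ positive and the hole at $v(\bar t)$ negative, using the arcs from $\cT$ to $t$ for its port. Leave the holes at $v(t)$ and $z'$ free. If both components of $F$ are active, then Lemma \ref{lem:complete} gives a witness for $t$. Otherwise the inactive component is a path $T$ from $v(t)$ to $z'$ without intact marked edges. By the previous paragraph it has at most $d-1$ vertices. Lemma \ref{lem:complete} turns the other component into a proper cycle. As in the proof of Lemma \ref{lem:far}, (F3) and (F1) let us attach this cycle at $z'$, and we again obtain a witness. This proves the claim.

Consequently, an arc leaving $\cT$ ends in $\cA_K\setminus\cT$, or in $\cA_{K+K_2}\setminus\cA_K$, or at a dart with fewer than $\rho_0d$ in-neighbors in $\cT$, or at one of the boundedly many darts that are not intact in $P'$. There are at most $\rho d^2$, $3\rho_0d^2$, $3\rho_0d^2$ and $\rho_0d^2$ arcs of these four kinds, which proves (ii). \qed

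\subsection{Proof of Lemma \ref{lem:structure}}

Let $Z$ be the set of vertices with a dart in $\cT$, and $W$ the set of vertices with a dart in $\cTb$. Note that $|Z|\ge d/8$. Call an out-edge of a vertex of $Z$ \emph{regular} if it is accepted at its other endpoint by a dart of $\cTb$. In particular, regular out-edges end in $W$. If $s\in\cT$, then all but at most two out-edges of $v(s)$ end in $V$ and are accepted by $s$. Each of these that is not regular gives an arc leaving $\cT$. Hence
\begin{equation}\label{eq:regular}
\text{all but $O(\rho d^2)$ out-edges of vertices of $Z$ are regular.}
\end{equation}
Let $I=\cT\cap\cTb$ and $A=\cT\setminus\cTb$. By the symmetry of $D$, at most $8\rho d^2$ arcs enter $\cTb$, and so $e(A,I)\le8\rho d^2$.

\medskip

We first show that $|A|\ge d/5$. Suppose not. Then each dart of $A$ has at least $d/20$ out-neighbors in $I$, so $|\cTb\setminus\cT|=|A|=O(\rho d)$. By \eqref{eq:regular}, all but $O(\rho d)$ vertices $z\in Z$ have at least $0.9d$ regular out-edges. In particular $|W|\ge0.9d$, and thus $|Z|\ge0.9d-O(\rho d)$.

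Let $s$ be either dart at such a vertex $z$. At least $d/2$ out-edges of $z$ are accepted both by $s$ and by a dart $r\in I$, and each of them gives an arc $r\to\bar s$. As few arcs leave $\cT$, we have $\bar s\in\cT$ for all but $O(\rho d)$ of these darts $s$. Then $s\in\cTb$, and with $O(\rho d)$ further exceptions $s\in\cT$. So at least $0.8d$ vertices have both darts in $\cT$.

One end of $P'$ is positive. By (F3) and $p\le3d/2$, the other end is joined to at least $d/4$ of these $0.8d$ vertices by edges differing in color from its last edge. So it is negative. Lemma \ref{lem:complete} now gives a proper cycle on $V$, contrary to (F2).

\medskip

Thus $|A|\ge d/5$, and Lemma \ref{lem:closed}(iii) gives $|I|\le8\eps d$. With $O(d)$ exceptions, a two-way edge inside $Z$ is accepted by a dart of $\cT$ at each endpoint. It then gives an arc from $\cT$ to $\cTb$, which either leaves $\cT$ or ends in $I$. Hence $Z$ spans $O(\eps d^2)$ two-way edges.

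Put $S=Z\cap W$, $X'=W\setminus Z$ and $Y'=Z\setminus W$. Counting the out-edges of $S$ and using \eqref{eq:regular}, we get
\[ d|S|\le|S||X'|+|S|^2/2+O(\eps d^2). \]
If $|S|\ge\eta d$, this implies
\begin{equation}\label{eq:X}
|X'|\ge d-|S|/2-O(\eta d).
\end{equation}
If $|S|<\eta d$, then \eqref{eq:X} holds as well, since $|W|\ge d-O(\eps d)$ by \eqref{eq:regular}.

Let $a$ be the number of vertices of $X'$ with two darts in $\cTb$, and $b$ the number of vertices of $Y'$ with only one dart in $\cT$. A vertex of $S$ with two darts in $\cT$ has a dart in $I$. Therefore
\begin{equation}\label{eq:balance}
|S|+|X'|+a\le|\cTb|=|\cT|\le|S|+|I|+2|Y'|-b.
\end{equation}
Combining \eqref{eq:X} and \eqref{eq:balance}, we obtain
\[ \frac{3d}{2}\ge p\ge|S|+|X'|+|Y'|\ge|S|+\frac32|X'|-O(\eps d)\ge\frac{3d}{2}+\frac{|S|}{4}-O(\eta d). \]
It follows that $|S|=O(\eta d)$, that $|X'|=d+O(\eta d)$ and $|Y'|=d/2+O(\eta d)$, and that $X'\cup Y'$ misses $O(\eta d)$ vertices of $V$. Then \eqref{eq:balance} gives $a+b=O(\eta d)$.

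Finally, by \eqref{eq:regular}, for all but $O(\eta d^2)$ pairs $(y,x)\in Y'\times X'$, the edge $yx$ is a regular out-edge of $y$. Discard the $O(\eta d)$ vertices of $Y'$ that lie in fewer than $d/2$ such pairs, and the $O(\eta d)$ vertices of $X'$ that lie in fewer than $0.4d$. Discard also the vertices counted by $a$ and $b$, and the ends of $P$. The remaining sets $X_0\subseteq X'$ and $Y_0\subseteq Y'$ are as required. \qed

\section{Proof of Lemma \ref{lem:extremal}}\label{sec:extremal}

Suppose that $X_0$ and $Y_0$ exist. In this section we can no longer afford errors of order $\eta d$. We first pass to a spanning path with both ends in $Y_0$, and describe a kind of local modification that this path cannot admit. We then find such a modification by an exact count.

\subsection{Preliminaries}

For $x\in X_0$, call its dart in $\cTb$ and the edge of $P$ carrying it \emph{outer}. Call its other dart and edge \emph{inner}. An outer edge never leads to $X_0$, and an inner edge never leads to $Y_0$. So all but $O(\eta d)$ vertices of $X_0$ lie on subpaths $yxx'y'$ of $P$ with $y,y'\in Y_0$ and $x,x'\in X_0$, in which $xx'$ is inner at both endpoints. Every vertex of $X_0\cup Y_0$ lies on a marked edge. Hence
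\begin{equation}\label{eq:inactive}
\text{an inactive component of a close graph has $O(\eta d)$ vertices in $V$.}
\end{equation}

An edge $f$ at $x\in X_0$ is \emph{safe at $x$} if at least $d/10$ edges from $x$ to $Y_0$ have a color other than $c(f)$. By Lemma \ref{lem:structure}(iii), the inner edge is safe at $x$, and all edges that are not safe at $x$ have the same color. We shall use two rules for signing a close graph, both immediate from Lemma \ref{lem:structure}.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item All holes at vertices of $Y_0$ can be made positive.
\item If $x\in X_0$ has degree one and its edge is safe at $x$, then its hole can be made negative.
\end{itemize}

\begin{lem}\label{lem:twoends}
There is a close spanning path with two positive ends.
\end{lem}

\begin{proof}
Suppose that a close spanning path has one positive end, and let $z$ be its other end. Then $z$ is not negative, by Lemma \ref{lem:complete} and (F2). So $z$ has at most $\eta d+1$ out-neighbors in $Y_0$, and (F3) shows that
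\begin{equation}\label{eq:otherend}
\text{all but $O(\eta d)$ vertices of $X_0$ are out-neighbors of $z$.}
\end{equation}

Now let $z_0$ be the positive end of $P'$ and $z$ its other end. If more than $\eta d$ out-edges of $z$ are accepted by outer darts, then $z$ is positive and we are done. Otherwise, for all but $O(\eta d)$ vertices $x'\in X_0$ the following holds. The inner edge $x'x$ is intact in $P'$ and is also inner at $x\in X_0$. The edge $zx$ is accepted by the inner dart of $x$, and differs in color from the last edge at $z$.

For such a vertex $x'$, delete $xx'$ from $P'$ and add $zx$. We get a path, or a path and a cycle. By \eqref{eq:inactive}, all components are active unless $x'$ is one of $O(\eta d)$ vertices near the ends of $P'$. Lemma \ref{lem:complete}, with no signed holes, then gives a close spanning path with ends $z_0$ and $x'$, in which $z_0$ is still positive.

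Applying \eqref{eq:otherend} to each of these paths, we see that all but $O(\eta d^2)$ pairs in $X_0$ are two-way edges. An outer dart accepts all but at most one of the two-way edges at its vertex. So one of the vertices $x'$ above lies in at least $d/2$ two-way edges that are accepted by the outer dart at the other endpoint. The corresponding path has two positive ends.
\end{proof}

\begin{defn}
A \emph{frame} consists of a close spanning path $Q$ and sets $X\subseteq X_0$ and $Y\subseteq Y_0$ such that
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] the set $U=V\setminus(X\cup Y)$ has size $O(\eta d)$, and both ends of $Q$ lie in $Y$;
\item[(ii)] each vertex of $X$ has the same two edges in $Q$ as in $P$;
\item[(iii)] each edge of $Q$ that meets $Y$ is the outer edge of a vertex of $X$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:frame}
For every set $B$ of $O(\eta d)$ vertices there is a frame with $X\cap B=\emptyset$.
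\end{lem}

\begin{proof}
Take the path given by Lemma \ref{lem:twoends}. Choose $y_1,y_2\in Y_0$ at distance at least $d/10$ along it, such that their edges are intact and their neighbors on the path lie in $X_0\setminus B$. Delete one edge at each $y_i$. Make the two new holes in $X_0$ negative and the old ends positive, and leave the holes at $y_1,y_2$ free. All three components are active, so Lemma \ref{lem:complete} gives a close spanning path $Q$ with ends $y_1,y_2$. The first two edges from each end are kept, since they are not intact.

Let $X$ consist of the vertices of $X_0\setminus B$ that have the same edges in $Q$ as in $P$. Let $Y$ consist of $y_1$, $y_2$ and the vertices of $Y_0$ whose two neighbors on $P$ lie in $X$.
\end{proof}

\subsection{Repairs}

Fix a frame, and let $R=V(G)\setminus V$.

\begin{lem}\label{lem:outside}
If $vu$ is an edge with $v\in V$ and $u\in R$, then $u$ has at least $d-1$ out-edges that end in $V$ and differ in color from $vu$.
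\end{lem}

\begin{proof}
Choose an edge $vv'$ of $Q$ such that $Q-vv'+vu$ is proper. Delete from this graph a vertex $y\in Y$ whose two edges are intact in it. Make the holes at the two neighbors of $y$ negative and one hole at each end of $Q$ positive. The remaining two holes, at $u$ and $v'$, are free. Each of the three components has a signed hole. By Lemma \ref{lem:complete}, there is a proper path on $(V\setminus\{y\})\cup\{u\}$ that ends at $u$ with the edge $vu$. It has $p$ vertices, so (F3) applies.
\end{proof}

\begin{defn}
A \emph{repair} is a proper linear forest $F$, obtained from $Q$ by deleting and then adding a bounded number of edges, with the following properties.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] If an edge of $Q$ from $x\in X$ to $Y$ is deleted, then $x$ has degree one in $F$ and its edge is safe at $x$. All other vertices of $V\setminus Y$ have degree two.
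\item[(ii)] Exactly two endpoints of added edges lie in $Y\cup R$, and they are distinct vertices. No added edge lies inside $R$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:repair}
There is no repair.
\end{lem}

\begin{proof}
Suppose that $F$ is a repair. Let $r\le2$ be the number of its vertices in $R$; these are leaves. Let $\ell$ be the number of deleted edges between $X$ and $Y$. There are $\ell$ holes in $X$, which we make negative. There are $2+\ell-(2-r)=\ell+r$ holes in $Y$, which we make positive. The holes in $R$ are free.

If $r=0$, then Lemma \ref{lem:complete} gives a proper cycle on $V$, contrary to (F2). If $r=1$, we make one of the positive holes free. If $r=2$, we delete a vertex of $Y$ whose two edges are intact in $F$, and make the two new holes negative. In both cases we have a graph on $p+1$ vertices with equally many positive and negative holes and two free holes.

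If all components are active, then Lemma \ref{lem:complete} gives a proper path longer than $P$. Otherwise the only inactive component is a path $T$ that contains both free holes, and so has an end $u\in R$. By \eqref{eq:inactive}, $T$ has $O(\eta d)$ vertices. Lemma \ref{lem:complete} turns the other components into one proper cycle. By Lemma \ref{lem:outside} and (F1), we can attach this cycle to $T$ at $u$, and again obtain a proper path with $p+1$ vertices.
\end{proof}

We build repairs from a few standard operations. A \emph{rung} is the middle edge $xx'$ of a subpath $yxx'y'$ of $Q$ with $y,y'\in Y$ and $x,x'\in X$; we call $x'$ the \emph{partner} of $x$. Let $X^*$ be the set of endpoints of rungs, so that $|X\setminus X^*|=O(\eta d)$. To \emph{open} a rung is to delete all three edges of its subpath. After this, each of $x$ and $x'$ must receive exactly one new edge, safe at that vertex. Whenever we add an edge at a vertex of $Y$, it is understood that we first delete all edges of $Q$ at that vertex. In all our constructions each added edge will have an endpoint of degree one, so no cycle is created.

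As a first example, a single edge from $Y$ to $Y\cup R$ gives a repair. Therefore
\begin{equation}\label{eq:Yindep}
\text{all neighbors in $G$ of a vertex of $Y$ lie in $X\cup U$.}
\end{equation}

Call a vertex of $V$ \emph{heavy} if it has at least ten out-neighbors in $Y\cup R$, and \emph{light} otherwise. A light vertex has all but $O(\eta d)$ vertices of $X$ as out-neighbors. Since its out-edges have distinct colors,
\begin{equation}\label{eq:light}
\text{a light vertex sends $O(\eta d)$ edges of any one color to $X$.}
\end{equation}
Call an edge inside $X_0$ \emph{good} if it is two-way and safe at both endpoints. At most $|X_0'|$ two-way edges inside a set $X_0'\subseteq X_0$ fail to be good, since each vertex has at most one out-edge that is not safe at it.

\begin{lem}\label{lem:clique}
All but $O(\eta d)$ vertices of $X_0$ lie in at least $0.9d$ good edges.
\end{lem}

\begin{proof}
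No rung has two heavy endpoints. Otherwise we could open it and join its endpoints by safe edges to two distinct vertices of $Y\cup R$, which gives a repair.

Let $L$ be the set of partners of the heavy vertices of $X^*$. Its vertices are light and lie on distinct rungs. If $x_1x_2$ were a good edge inside $L$, we could open the two rungs, add $x_1x_2$, and join the two heavy vertices by safe edges to distinct vertices of $Y\cup R$. This is again a repair. So $L$ spans at most $|L|$ two-way edges. On the other hand, each vertex of $L$ has at least $|L|-O(\eta d)$ out-neighbors in $L$. Hence $|L|=O(\eta d)$.

Thus all but $O(\eta d)$ vertices of $X_0$ are light. It follows that all but $O(\eta d^2)$ pairs in $X_0$ are good edges, which implies the lemma.
\end{proof}

\subsection{Finding a repair}

The notion of a good edge does not depend on the frame. By Lemmas \ref{lem:frame} and \ref{lem:clique}, we may now pass to a frame in which every vertex of $X$ sends at least $0.8d$ good edges to $X^*$. Then for any $x_1,x_2\in X$ there are $\Omega(d)$ rungs $xx'$ such that $x_1x$ and $x_2x'$ are good. To \emph{bridge} $x_1$ and $x_2$ is to open such a rung, one not otherwise involved in the construction, and to add these two edges.

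Define darts and acceptance for $Q$ in the same way as for $P$. We shall give each dart of $Q$ a weight $0$, $1$ or $2$. Roughly speaking, weight $2$ means that the edge of the dart can be replaced by an edge to $Y\cup R$, and weight $1$ that it can be replaced by an edge to $X^*$. Each vertex of $X$ will have total weight at least three, and we aim for total weight $3d$. So put
\[ j=\max\{0,\,d-|X|\}=O(\eta d). \]
If $j>0$, we choose some edges to make up for the deficit, as follows. If $j=0$, we choose none.

\medskip

\noindent\textbf{Edges from $X^*$ to $Y\cup R$.} Suppose that two edges, each safe at its endpoint in $X^*$, lead from different rungs to different vertices of $Y\cup R$. Opening both rungs, adding these edges and bridging the two partners gives a repair. Hence the safe edges from $X^*$ to $Y\cup R$ all start on one rung, or all end at one vertex.

In the first case (which includes the case that there are no such edges), we set that rung aside and put $j'=j$. Otherwise we choose one such edge $x_0w_0$, set the rung of $x_0$ aside, and put $j'=j-1$. Every $x\in X^*$ has at least $j+1$ out-edges leaving $X$, and at least $j$ of them are safe at $x$. So every $x\in X^*$ that has not been set aside has at least $j'$ safe out-edges into $U$.

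\medskip

\noindent\textbf{Edges from $Y$ to $U$.} By \eqref{eq:Yindep}, every vertex of $Y$ has at least $j$ out-neighbors in $U$. Greedily choose a matching of $j$ edges between $Y$ and $U$ that avoids $w_0$, if $w_0$ is defined.

\medskip

\noindent\textbf{Edges from $X^*$ to $U$.} Finally, choose a maximal family of edges from $X^*$ to light vertices of $U$, subject to the following conditions. Each edge is safe at its endpoint in $X^*$. These endpoints lie on distinct rungs, none of them set aside. Each light vertex of $U$ lies in at most two chosen edges, counting those of the matching, and if it lies in two, they have different colors.

\medskip

We now define the weights.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item Darts at vertices of $Y$ have weight $0$.
\item At a vertex of $X$, the outer dart has weight $2$ and the inner dart has weight $1$. The only exception is that the inner dart of $x_0$, if $x_0$ is defined, has weight $2$.
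\item Both darts at a heavy vertex of $U$ have weight $2$.
\item At a light vertex of $U$, assign its chosen edges to distinct darts that accept them. This is possible because two chosen edges have different colors, as do the two edges of $Q$. A dart has weight $2$ if its chosen edge goes to $Y$, weight $1$ if it goes to $X^*$, and weight $0$ if it has none.
\end{itemize}

\begin{lem}\label{lem:weight}
The total weight is at least $3d$.
\end{lem}

\begin{proof}
This is clear if $j=0$, so let $j>0$. The darts at $X$ have total weight $3|X|+j-j'$. Write the total weight of the darts at $U$ as $2j+g$. We need to show that $g\ge j'$. Note that $g$ receives a contribution of $1$ from each chosen edge between $X^*$ and $U$, of $2$ from each heavy vertex of $U$ covered by the matching, and of $4$ from each other heavy vertex of $U$.

Suppose that $g\le j'-1$. Call a vertex of $U$ \emph{full} if it is heavy or lies in two chosen edges. Let $f$ be the number of full vertices, and $h$ the number of light vertices of $U$ that lie in exactly one chosen edge. Then $f\le g<j'$ and $2f+h\le j+g\le 2j'$. Thus
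\[ h\le2(j'-f). \]
At most $2|U|+1$ rungs have been used or set aside, so at least $d/2$ vertices of $X^*$ lie on other rungs. Each of them has at least $j'-f$ safe out-edges to vertices of $U$ that are not full. By maximality, each such edge ends at one of the $h$ vertices above, and has the color of the chosen edge there. By \eqref{eq:light},
\[ (j'-f)\,d/2\le h\cdot O(\eta d)\le(j'-f)\cdot O(\eta d). \]
This is impossible for small $\eta$.
\end{proof}

Let the weight of an edge of $Q$ be the sum of the weights of its two darts. The path $Q$ has $p-1$ edges, and their total weight is at least
\[ 3d\ge2p=2(p-1)+2. \]
So there is a set $S$ consisting of one edge of weight $4$ or of two edges of weight $3$. Exactly two darts on $S$ have weight $2$, and the others, if any, have weight $1$. Every edge of $Q$ that meets $Y$ has weight exactly $2$, and so does every rung other than that of $x_0$. None of these edges is in $S$.

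Delete the edges of $S$. If the rung of $x_0$ is among them, open it. For each dart on $S$, add one edge at its vertex, in the following order.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(a)] For a dart at a light vertex of $U$, add its chosen edge. For the inner dart of $x_0$, add $x_0w_0$.
\item[(b)] For any other inner dart at a vertex of $X$, add a good edge to a rung not yet involved.
\item[(c)] For a dart at a heavy vertex of $U$, add an out-edge to $Y\cup R$.
\item[(d)] For an outer dart at a vertex of $X$, add an edge to $Y$.
\end{itemize}
The edges in (a) keep the graph proper. Their far endpoints are distinct, and those in $X^*$ lie on distinct rungs. In (b) and (c) we choose among at least ten edges of distinct colors, so we can maintain these properties. In (d), the other edge at the vertex is its inner edge or a good edge, and is therefore safe. Thus $\Omega(d)$ edges to $Y$ have a different color, and we can maintain the properties here too.

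As usual, we delete the edges of $Q$ at the far endpoints that lie in $Y$. If $|S|=2$, then two far endpoints lie in $X^*$; we open their rungs and bridge their partners.

The result is a proper linear forest. A vertex of $X$ that lost its edge to $Y$ is left with a single edge, which is its inner edge or an added edge that is safe at it. All other vertices of $V\setminus Y$ have degree two. Exactly two endpoints of added edges lie in $Y\cup R$, one for each dart of weight $2$ on $S$, and they are distinct. So we have found a repair, contrary to Lemma \ref{lem:repair}. This completes the proof of Lemma \ref{lem:extremal}. \qed

\section{Concluding remarks}

We have shown that Lo's conjecture holds for every $d\ge d_0$, whatever the order of the graph. The value of $d_0$ given by the proof is very large, and the conjecture remains open for small $d$. In particular, we do not know whether $\delta^c(G)\ge2n/3$ forces a proper Hamilton cycle for every $n\ge3$. For large $n$ this is a result of \cite{Lo19}, and it also follows from Theorem \ref{thm:main}.

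\medskip

The proof compares the colors of two edges only at a vertex that they share. It therefore applies without change when each vertex has its own coloring of the edges containing it. In the language of \cite{KLS}, Theorem \ref{thm:main} holds for every incompatibility system in which the edges at each vertex are split into at least $d$ classes, with two edges incompatible exactly when they lie in the same class. This structure guarantees that every edge at a vertex is accepted by one of its darts. It would be interesting to find a sharp form of Dirac's theorem on long paths for general incompatibility systems, where this property fails.

\end{document}
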